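\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Weakly Simple Closed Quasigeodesics from Thin Sweep-outs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed quasigeodesic on a polyhedral sphere is a closed polygonal curve whose two angles at each point are both at most $\pi$ or both at least $\pi$. Chartier and de Mesmay proved that there is always a weakly simple one whose length is at most the sum of the edge lengths. Their proof runs a curve-shortening flow on continuous sweep-outs and repairs the discontinuities that it creates. We give a shorter proof that uses no flow: a sweep-out is a walk in a graph of isotopy classes of curves, and an exchange argument finds a quasigeodesic at the top of a thinnest such walk. This quasigeodesic meets at most one vertex of positive curvature, which proves a conjecture of O'Rourke and V\^ilcu on convex polyhedra. The proof also yields a direct algorithm.
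\end{abstract}

\section{Introduction}

Every Riemannian sphere carries a simple closed geodesic, and in fact three of them, by the theorem of Lyusternik and Schnirelmann (see Grayson~\cite{grayson}). The usual route to one such curve goes back to Birkhoff~\cite{birkhoff}: sweep the sphere by closed curves, make the longest of them as short as possible, and show that it is a geodesic. The hard part is to shorten all the curves at once while keeping them simple.

On a convex polyhedron, geodesics have to be replaced by \emph{quasigeodesics}, which may pass through a vertex provided that neither of their angles there exceeds $\pi$. Pogorelov~\cite{pogorelov} deduced from the smooth theorem that three simple closed quasigeodesics exist, and Demaine, Hesterberg and Ku~\cite{dhk} showed how to compute a closed quasigeodesic, not necessarily simple. Chartier and de Mesmay~\cite{cdm} extended the notion to arbitrary \emph{polyhedral spheres}, that is, spheres glued from Euclidean polygons. They proved that a weakly simple closed quasigeodesic of bounded length always exists, and derived an algorithm from this bound. Their proof, the only one we know of in this generality, adapts the disk flow of Hass and Scott~\cite{hs}. This flow is discontinuous, so every way in which it can tear a sweep-out has to be listed and repaired, and stability estimates are needed to pass to the limit.

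\subparagraph*{Our results.} Our main purpose is to give a simpler proof of the existence theorem of~\cite{cdm}, which is the first assertion below. The second assertion comes out of the same argument.

\begin{theorem}[Existence]\label{thm:existence}
Let $S$ be a polyhedral sphere, triangulated without loops or multiple edges, and let $M$ be the sum of the lengths of its edges. Then $S$ has a weakly simple closed quasigeodesic of length at most $M$. It can be chosen so that either
\begin{itemize}
\item[(a)] it is a closed geodesic avoiding the vertices, or
\item[(b)] both its angles are less than $\pi$ at one passage through a vertex, and both are at least $\pi$ at every other passage.
\end{itemize}
\end{theorem}

In~\cite{cdm}, loops and multiple edges are removed by barycentric subdivision, and $M$ is the \emph{edge-sum} of the result, so the bound is the same.

The idea is to record a curve only up to isotopy relative to the vertices. Within one class, minimizing length is a finite-dimensional convex problem. A sweep-out becomes a finite sequence of moves, each carrying the curve across one vertex, and we choose a sequence whose highest moves are as low and as few as possible. Moves at different vertices commute. If the shortest curve of the first highest move had a forbidden corner, we could therefore cut that corner first and obtain a better sequence. No family of curves has to be deformed, and convex and concave vertices are treated alike.

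This way of optimizing a sweep-out is Gabai's thin position~\cite{gabai}. The closest precedent is the work of Thompson~\cite{thompson}, who applied it to edge cycles in a triangulated sphere and obtained combinatorial geodesics, length being the number of edges. Our geometric tools are also known: normal curves (see~\cite{en}), shortest paths in chains of triangles~\cite{lp,hsn}, replacing arcs in a disk by chords~\cite{hs}, and shortening a curve across a vertex where it has an angle less than $\pi$~\cite{sc}. Lemma~\ref{lem:finite} is a version of the counting argument of~\cite[Section~5]{cdm}, which we reprove.

On a convex polyhedron we recover only one of Pogorelov's three curves, but we learn more about it.

\begin{corollary}\label{cor:convex}
Every convex polyhedron has a simple closed geodesic, or a simple closed quasigeodesic through exactly one vertex.
\end{corollary}

This was conjectured by O'Rourke and V\^ilcu, who proved it for doubly covered polygons~\cite{reshaping} and for tetrahedra~\cite{tetra}. It is listed as open in~\cite{cube}, and we are not aware of an earlier proof.

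Finally, the algorithm of~\cite{cdm} is exponential in the number $n$ of vertices and in $M/h$, where $h$ is the smallest altitude of a triangle. It applies unchanged, but our proof suggests a more direct one. We count arithmetic operations, square roots and comparisons at unit cost, and do not study bit complexity.

\begin{theorem}[Algorithm]\label{thm:algorithm}
A weakly simple closed quasigeodesic on $S$ can be computed with $(M/h)^{O(n)}$ operations.
\end{theorem}

\section{Preliminaries}\label{S:prelim}

We keep the notation $S,M,n,h$, and note that $n\geq3$. We write $V$ for the set of vertices, $L$ for length, and $\theta(p)$ for the total angle at a point $p$. Each visit of a closed polygonal curve to $p$ is a \emph{passage}. The incoming and outgoing segments divide $\theta(p)$ into the two \emph{angles} of the passage, which are $0$ and $\theta(p)$ if the curve turns back.

\begin{definition}
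A nonconstant closed polygonal curve is a \emph{quasigeodesic} if, at each passage, its two angles are both at most $\pi$ or both at least $\pi$.
\end{definition}

Since the two angles add up to $\theta(p)$, they are then at most $\pi$ at convex vertices, at least $\pi$ at concave vertices, and equal to $\pi$ elsewhere. This is the definition of~\cite{cdm}. A closed curve is \emph{weakly simple} if it is a uniform limit of simple closed curves.

\subparagraph*{States and moves.} Consider oriented simple closed polygonal curves containing at most one vertex, up to isotopies of $S$ that fix $V$. A class is a \emph{state} if its curves avoid $V$, and a \emph{move at $v$} if they contain the vertex $v$. In the second case the passage through $v$ is called \emph{marked}. The \emph{height} $\ell$ of a class is the infimum of the lengths of its curves. Pushing a curve of a move slightly off $v$, to the left or to the right, gives two states, the \emph{ends} of the move. Neither is higher than the move, and the numbers of vertices on their left differ by one. The states thus form a graph, in which each move links its two ends.

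A curve as above is \emph{normal} if it is transverse to the edges and each of its arcs in a triangle joins either the interiors of two different sides, or a corner to the interior of the opposite side. The following is standard.

\begin{lemma}\label{lem:normal}
Every class of positive height contains a normal curve. If a class contains normal curves, they are all related by isotopies of $S$ preserving every edge, and its height is the infimum of their lengths.
\end{lemma}

\begin{proof}
Put a curve in general position. As long as some arc in a triangle has its two endpoints on one closed side, push an innermost such arc across that side. This removes crossings and, sides being straight, adds arbitrarily little length. We end with a normal curve or with a curve inside one triangle, and in the second case the height is zero.

In the universal cover of $S\setminus V$ the triangles are glued in the pattern of a tree, in which a normal curve never backtracks. Hence the sequence of edges that it crosses depends only on its class, and this class has no curve inside one triangle. The sequence gives the number of arcs of each kind in each triangle, and these numbers determine the curve up to an isotopy preserving the edges.
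\end{proof}

\subparagraph*{Placements.} Let $c$ be a normal curve crossing the edges $e_1,\dots,e_k$ in this order. A \emph{placement} of its class is a tuple $x\in e_1\times\dots\times e_k$ whose points on any given edge come in the same order as the crossings of $c$. Points may coincide and may be vertices. Joining them in turn, together with the marked vertex if there is one, by segments in the triangles visited by $c$ gives a closed curve $\gamma_x$.

The placements form a compact convex polytope, on which $L(\gamma_x)$ is a continuous convex function. For $x$ in its interior, $\gamma_x$ is a normal curve of the class. So \emph{every $\gamma_x$ is weakly simple}, and by Lemma~\ref{lem:normal} the height of the class is $\min_x L(\gamma_x)$. We call $x$ \emph{minimal} if it attains this minimum.

The \emph{sleeve} of $c$ is the chain obtained by gluing one new copy of a triangle for each arc of $c$. For a move it is finite, and for a state we repeat it periodically in both directions. Each $\gamma_x$ lifts to a path in the sleeve. At an unmarked passage through a vertex, the lift makes an angle inside the sleeve, its \emph{sleeve angle}. We call $x$ \emph{taut} if $\gamma_x$ is nonconstant, is straight away from $V$, and has all its sleeve angles at least $\pi$. The lift is then locally shortest. Sleeves are CAT(0) spaces, so we have the following~\cite[II.11.1 and II.1.4]{bh}.

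\begin{fact}\label{fact:sleeve}
A locally shortest path in a sleeve is the unique shortest path between its endpoints.
\end{fact}

\section{Sweep-outs and tight curves}\label{S:sweep}

A \emph{sweep-out} is a finite walk in the graph of states, from a state with exactly one vertex on its left to a state with exactly one vertex on its right. These two states contain arbitrarily small circles, so they have height zero. The \emph{width} of a sweep-out is the largest height of its moves. It is positive: some move has vertices on both sides, so its curves cannot stay in the open star of the marked vertex, and have length at least $h$.

\begin{lemma}\label{lem:sweep}
There is a sweep-out of width at most $M$.
\end{lemma}

\begin{proof}
Let $v_1v_2$ be a shortest edge. Once $v_1,\dots,v_{i-1}$ are chosen, with $3\leq i\leq n$, some triangle has exactly two chosen corners, because the dual graph is connected. Let $v_i$ be its third corner and $P_i$ its pair of sides at $v_i$. The pairs $P_3,\dots,P_n$ are disjoint. Put $T_1=\{v_1\}$ and $T_2=v_1v_2$, and obtain the tree $T_i$ from $T_{i-1}$ by adding the shorter edge of $P_i$. As $2L(v_1v_2)\leq L(P_n)$, we get $2L(T_{n-1})\leq \sum_i L(P_i)\leq M$.

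Let $X_i$ be the state of the boundary of a thin neighborhood of $T_i$, with $T_i$ on its left. Pinching this boundary so that it passes through the leaf $v_i$ gives a move between $X_{i-1}$ and $X_i$ of height at most $2L(T_i)$. So $X_1,\dots,X_{n-1}$ is the required sweep-out.
\end{proof}

\begin{lemma}\label{lem:finite}
A normal curve of a move of height at most $M$ has $O(nM/h)$ crossings. In particular, only finitely many moves have their height in $(0,M]$.
\end{lemma}

\begin{proof}
Each arc between two crossings turns around a corner of its triangle, its \emph{pivot}. Fewer than $n$ consecutive arcs can have the same pivot $p$. Otherwise the curve goes around $p$ and meets an edge a second time, closer to $p$ if we orient it suitably. It is then trapped by its previous turn and circles $p$ forever.

Two consecutive arcs with different pivots run from the side $ab$ to the side $cd$ in two triangles $abc$, $bcd$ of the sleeve. The function that is affine on these triangles, equal to $0$ at $a,b$ and to $1$ at $c,d$, is $(1/h)$-Lipschitz. So any $n$ consecutive arcs between crossings have total length at least $h$, in every placement.
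\end{proof}

\subparagraph*{Pictures.} A curve $\gamma_x$ may visit a vertex many times, so we look at it through nearby simple curves. Suppose that $\gamma_x$ is nonconstant. Fix an interior placement $x^\circ$, and let $c_t$ be the normal curve of the placement $(1-t)x+tx^\circ$, for $t>0$. Take $r>0$ smaller than $h/2$, than every nonzero segment of $\gamma_x$, and than the distance from any vertex to any segment not containing it. The disk $B_p$ of radius $r$ around a vertex $p$ is a cone, in which each passage of $\gamma_x$ through $p$ consists of two radii.

For small $t$, the curve $c_t$ is transverse to $\partial B_p$ and meets $B_p$ in disjoint arcs, one for each passage. As $t\to0$, their endpoints tend to those of the corresponding radii. Up to isotopy this configuration does not depend on $t$, and we call it the \emph{picture} of $x$. An arc that misses $p$ separates $p$ from an interval of $\partial B_p$. We say that the arc \emph{sweeps} the angle $\omega$ of this interval, always measured in the limit $t\to0$. The two angles of the passage are $\omega$ and $\theta(p)-\omega$. Since the arc is homotopic to the interval in $B_p\setminus\{p\}$, the angle $\omega$ is the sleeve angle.

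To \emph{redraw} the picture is to replace the arcs in each $B_p$ by disjoint arcs with the same endpoints, so that the whole curve contains at most one vertex. The resulting class depends only on the position of each center among the arcs, that is, on the region or the arc that contains it. If an arc borders the region of $p$, we can put $p$ on this arc or beyond it. Putting $p$ beyond it changes the angle that it sweeps from $\omega$ to $\theta(p)-\omega$.

\begin{lemma}\label{lem:redraw}
Every redrawing of the picture of $x$ has height at most $L(\gamma_x)$. The inequality is strict if one of its arcs sweeps an angle less than $\pi$.
\end{lemma}

\begin{proof}
The intervals that the arcs separate from $p$ are pairwise nested or disjoint. Draw an arc through $p$ as two radii. Draw an arc sweeping $\omega<\pi$ as the chord of its sector. Draw any other arc along its two radii, with a tiny detour around $p$ inside its sector, taking the detour closer to $p$ when the interval is larger. These arcs are disjoint, and $p$ has the prescribed position. As $t$ and the detours tend to zero, the length of a chord tends to $2r\sin(\omega/2)<2r$, and that of any other arc to $2r$. Each passage of $\gamma_x$ has length $2r$ in $B_p$, and outside the disks the length of $c_t$ tends to that of $\gamma_x$.
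\end{proof}

\begin{lemma}\label{lem:taut}
A placement with a nonconstant curve is minimal if and only if it is taut. Two taut placements $x,y$ of a move have the same lift. For a state, either they have the same lift, or every placement strictly between $x$ and $y$ is minimal and traces a closed geodesic avoiding $V$.
\end{lemma}

\begin{proof}
Let $x$ be minimal. Lemma~\ref{lem:redraw}, applied to the picture itself, shows that no sleeve angle is less than $\pi$. If $\gamma_x$ bends at a point outside $V$, take a small Euclidean disk centered there and replace each arc of $c_t$ in it by its chord. The chords are disjoint, so the class is unchanged, and the gain in length stays bounded away from zero as $t\to0$. This contradicts minimality, so $x$ is taut.

Now let $x$ be taut. For a move, all lifts have the same endpoints, and Fact~\ref{fact:sleeve} gives both minimality and uniqueness. For a state, Fact~\ref{fact:sleeve} applied to $N$ periods gives $NL(\gamma_x)\leq NL(\gamma_y)+2L(e_1)$ for all $N$ and every placement $y$, so $x$ is minimal. Suppose that $y$ is taut too. If $x_i=y_i$ for some $i$, the two lifts meet in every period, so they coincide. Otherwise, a placement strictly between $x$ and $y$ has all its points in the interiors of edges. It is minimal by convexity, hence taut, so it traces a closed geodesic avoiding $V$.
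\end{proof}

In particular, all minimal placements of a move $\mu$ of positive height trace the same curve $\gamma_\mu$, the \emph{tight curve} of $\mu$. Each of the two angles at its marked passage \emph{faces} one end of $\mu$, namely the end obtained by pushing the curve into that angle.

\begin{lemma}\label{lem:ends}
Let $\mu$ be a move at $v$ of positive height, let $Y$ be one of its ends, and let $\alpha$ be the angle facing $Y$.
\begin{itemize}
\item[(i)] If $\alpha<\pi$, then $\ell(Y)<\ell(\mu)$. If $\alpha\geq\pi$, then $\ell(Y)=\ell(\mu)$.
\item[(ii)] Suppose that $\alpha\geq\pi$ and that no minimal placement of $Y$ traces a closed geodesic avoiding $V$. Then, in the picture of any minimal placement of $Y$, we obtain $\mu$ by putting $v$ on an arc that borders its region and sweeps $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
The state $Y$ is a redrawing of the picture of a minimal placement of $\mu$, with one arc sweeping $\alpha$. So Lemma~\ref{lem:redraw} settles the case $\alpha<\pi$.

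Let $\alpha\geq\pi$. The angles of a triangle are less than $\pi$, so some edge $g$ at $v$ lies strictly inside the angle $\alpha$. Push a normal curve of $\mu$ slightly into this angle. It acquires new crossings next to $v$, one of them on $g$, and so becomes a normal curve $c$ of $Y$. Place the new crossings at $v$ and the others as in a minimal placement of $\mu$. This is a placement $x$ of $Y$ with $\gamma_x=\gamma_\mu$. Its sleeve angles are $\alpha$ and those of $\mu$, so it is taut, and $\ell(Y)=\ell(\mu)$ by Lemma~\ref{lem:taut}.

For (ii), let $y$ be a minimal placement of $Y$. By Lemma~\ref{lem:taut} it has the same lift as $x$. This lift is a shortest path that does not follow $g$ at $v$, so it meets that copy of $g$ only at $v$. Hence $y$ also places the new crossing with $g$ at $v$, and in the picture of $y$ this crossing lies on an arc of $B_v$ sweeping $\alpha$. It is the crossing of $g$ nearest to $v$, so the arc borders the region of $v$. Dragging this crossing along $g$ to $v$ turns $c$ back into a curve of $\mu$. By Lemma~\ref{lem:normal}, it does the same to every normal curve of $Y$.
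\end{proof}

\section{Existence of a weakly simple closed quasigeodesic}\label{S:existence}

Suppose that, in a picture, we are given one arc in each of two different disks $B_v$ and $B_w$, containing the center or bordering its region. Each center can be put on one side of its arc, on the arc, or on the other side. Writing $0$, $*$ and $1$ for these positions, with $v$ first, we obtain four states and four moves that form a square:
\[
\begin{array}{ccc}
(0,1) & \overset{(*,1)}{\longleftrightarrow} & (1,1)\\[3pt]
{\scriptstyle(0,*)}\ \big\updownarrow & & \big\updownarrow\ {\scriptstyle(1,*)}\\[3pt]
(0,0) & \underset{(*,0)}{\longleftrightarrow} & (1,0)
\end{array}
\]
The proof consists of going the other way around such a square, twice.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemmas~\ref{lem:sweep} and~\ref{lem:finite}, there is a sweep-out of least width $W$, and $0<W\leq M$. Among those of width $W$, take one with the fewest moves of height $W$, and call it \emph{thin}. If a minimal placement of some state of height $W$ traces a closed geodesic avoiding $V$, we have outcome~(a). Assume from now on that this does not happen.

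Let $\mu$ be the first move of height $W$ in the thin sweep-out. Say that it is a move at $v$, leading from $X$ to $Y$. The state $X$ is the initial state or an end of a lower move, so $\ell(X)<W$. By Lemma~\ref{lem:ends}(i), the angle of $\gamma_\mu$ facing $X$ is less than $\pi$.

\medskip\noindent\emph{Step 1: the angle $\alpha$ facing $Y$ is also less than $\pi$.}
Otherwise $\ell(Y)=W$, so $Y$ is not the last state. The next move $\nu$, at some vertex $w$, leads from $Y$ to a state $Z$ and has height $W$ too. By Lemma~\ref{lem:ends}(i), its angle $\beta$ facing $Y$ is at least $\pi$. Fix the picture of a minimal placement of $Y$. By Lemma~\ref{lem:ends}(ii), we obtain $\mu$ and $\nu$ from it by putting $v$ and $w$ on arcs that border their regions and sweep $\alpha$ and $\beta$ respectively. Recall that $\theta(v)-\alpha<\pi$.

Suppose that $v=w$. Two different arcs bordering the region of $v$ separate it from disjoint intervals, which would give $\beta\leq\theta(v)-\alpha<\pi$. So the two arcs are equal, $\nu=\mu$ and $Z=X$. Deleting both moves contradicts thinness.

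Suppose that $v\neq w$. We have a square with $Y=(0,0)$, $\mu=(*,0)$, $X=(1,0)$, $\nu=(0,*)$ and $Z=(0,1)$. Go from $X$ to $Z$ by the moves $(1,*)$ and $(*,1)$ instead. By Lemma~\ref{lem:redraw}, both have height at most $W$, and the first is strictly lower because it has an arc sweeping $\theta(v)-\alpha$. This again contradicts thinness.

\medskip\noindent\emph{Step 2: at every unmarked passage of $\gamma_\mu$, both angles are at least $\pi$.}
Fix the picture of a minimal placement of $\mu$. By tautness, $\gamma_\mu$ is straight away from $V$ and every unmarked arc sweeps at least $\pi$. There is no unmarked arc in $B_v$: it would lie on one side of the marked arc, and so would sweep less than $\pi$ by Step~1.

If the claim fails, there is thus a vertex $w\neq v$ and an arc $a$ in $B_w$ such that the interval $J$ of $\partial B_w$ on the same side of $a$ as $w$ has angle less than $\pi$. Choose $a$ with $J$ minimal for inclusion. The endpoints of another arc on that side of $a$ would bound a subinterval of $J$. That arc cannot separate the subinterval from $w$, by tautness, and cannot leave it on the side of $w$, by minimality. So there is no such arc, and $a$ borders the region of $w$.

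The marked arc and $a$ now give a square with $X=(0,0)$, $\mu=(*,0)$ and $Y=(1,0)$. Go from $X$ to $Y$ by the moves $(0,*)$, $(*,1)$ and $(1,*)$ instead. The first and the third have an arc in $B_v$ sweeping less than $\pi$, by Step~1. The second has an arc in $B_w$ sweeping the angle of $J$. By Lemma~\ref{lem:redraw} all three are lower than $W$, contradicting thinness.

\medskip
By Steps 1 and 2, $\gamma_\mu$ is a quasigeodesic satisfying~(b). It is the curve of a placement, hence weakly simple, and its length is $W\leq M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
On a convex polyhedron $\theta\leq2\pi$ everywhere, so a passage with both angles at least $\pi$ is a straight passage through a point of zero curvature. The curve $\gamma$ of Theorem~\ref{thm:existence} is therefore a closed geodesic, or a loop that visits one vertex of the polyhedron once and is straight elsewhere. In the first case, replace it by the primitive closed geodesic that it covers. Parameterize $\gamma$ by arc length, starting from the vertex if there is one, and suppose that $\gamma(s)=\gamma(t)$ with $0\leq s<t<L(\gamma)$.

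A transverse crossing would persist in all nearby curves, contradicting weak simplicity, so the directions at $s$ and $t$ are opposite or equal. If they are opposite, then $\gamma(s+u)=\gamma(t-u)$, and $\gamma$ turns back at time $(s+t)/2$, which is impossible. If they are equal, then $\gamma(s+u)=\gamma(t+u)$ as long as $\gamma$ is straight, so $\gamma$ is not primitive or visits its vertex twice. Hence $\gamma$ is simple.
\end{proof}

\section{An algorithm from normal curves}\label{S:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We first check that the tight curve of some move of height at most $M$ is a quasigeodesic. In outcome~(b) this is what we proved. Outcome~(a) is only needed when the proof of Lemma~\ref{lem:ends}(ii) meets taut placements $x,y$ with different lifts, where $\gamma_x$ is the tight curve of a move of height $W$. By Lemma~\ref{lem:taut}, $\gamma_x$ is then a limit of closed geodesics traced by placements tending to $x$. A straight line sweeps less than $\pi$ around a vertex that it misses, so all the sleeve angles of $x$ equal $\pi$. A passage with one angle equal to $\pi$ satisfies the definition, so $\gamma_x$ is a quasigeodesic.

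By Lemma~\ref{lem:finite}, a normal curve of this move has $O(nM/h)$ crossings. It is determined by the number of arcs of each of six kinds in each of the $2n-4$ triangles. Every edge has length at least $h$, so $n\leq M/h$, and there are $(M/h)^{O(n)}$ lists of such numbers. For each list, we check whether it describes a single normal curve through one vertex. If so, we compute the shortest path between the two marked corners of its sleeve~\cite{lp,hsn}, and test the angles of the resulting closed curve. This takes a number of operations polynomial in $M/h$ for each list. Every curve tested is the tight curve of a move, hence weakly simple, and at least one passes the test.
\end{proof}

\begin{thebibliography}{99}

\bibitem{birkhoff} G.~D. Birkhoff. Dynamical systems with two degrees of freedom. \emph{Trans. Amer. Math. Soc.} 18 (1917), 199--300.

\bibitem{bh} M.~R. Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

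\bibitem{cdm} J.~Chartier and A.~de Mesmay. Finding weakly simple closed quasigeodesics on polyhedral spheres. \emph{Proc. SoCG 2022}, LIPIcs 224, 27:1--27:16. arXiv:2203.05853.

\bibitem{dhk} E.~D. Demaine, A.~C. Hesterberg and J.~S. Ku. Finding closed quasigeodesics on convex polyhedra. \emph{Proc. SoCG 2020}, 33:1--33:13. arXiv:2008.00589.

\bibitem{en} J.~Erickson and A.~Nayyeri. Tracing compressed curves in triangulated surfaces. \emph{Discrete Comput. Geom.} 49 (2013), 823--863.

\bibitem{gabai} D.~Gabai. Foliations and the topology of 3-manifolds III. \emph{J. Differential Geom.} 26 (1987), 479--536.

\bibitem{grayson} M.~A. Grayson. Shortening embedded curves. \emph{Ann. of Math.} 129 (1989), 71--111.

\bibitem{hs} J.~Hass and P.~Scott. Shortening curves on surfaces. \emph{Topology} 33 (1994), 25--43.

\bibitem{hsn} J.~Hershberger and J.~Snoeyink. Computing minimum length paths of a given homotopy class. \emph{Comput. Geom.} 4 (1994), 63--97.

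\bibitem{lp} D.~T. Lee and F.~P. Preparata. Euclidean shortest paths in the presence of rectilinear barriers. \emph{Networks} 14 (1984), 393--410.

\bibitem{cube} MIT CompGeom Group, H.~A. Akitaya, E.~D. Demaine et al. Quasigeodesics on the cube. arXiv:2503.10376, 2025.

\bibitem{reshaping} J.~O'Rourke and C.~V\^ilcu. Reshaping convex polyhedra. arXiv:2107.03153, 2021.

\bibitem{tetra} J.~O'Rourke and C.~V\^ilcu. Simple closed quasigeodesics on tetrahedra. \emph{Information} 13 (2022), 238. arXiv:2203.04745.

\bibitem{pogorelov} A.~V. Pogorelov. Quasi-geodesic lines on a convex surface. \emph{Mat. Sbornik} 25 (1949), 275--306.

\bibitem{sc} N.~Sharp and K.~Crane. You can find geodesic paths in triangle meshes by just flipping edges. \emph{ACM Trans. Graph.} 39(6), 2020.

\bibitem{thompson} A.~Thompson. Finding geodesics in a triangulated 2-sphere. arXiv:1408.5949, 2014.

\end{thebibliography}

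\end{document}
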